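\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Selberg integral and multiple zeta values: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper gives a short, self-contained proof of Terasoma's theorem \cite{T}
on the Taylor expansion of Selberg integrals. The theorem connects two objects.
The first is the integral
\begin{equation}\label{eq:selberg}
S(f)=\int_{D_n}\Phi_n\,f\,dx_3\cdots dx_n,\qquad
\Phi_n=\prod_{1\le p<q\le n}|x_p-x_q|^{\alpha_{pq}},
\end{equation}
regarded as a function of the exponents $\alpha_{pq}=\alpha_{qp}$. Here
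$x_1=0$, $x_2=1$, the domain is $D_n=\{0<x_n<\cdots<x_3<1\}$, and $f$ is a
rational function. The second is the multiple zeta value
$$
\zeta(k_1,\dots,k_r)=\sum_{0<m_1<\cdots<m_r}\frac1{m_1^{k_1}\cdots m_r^{k_r}}
\qquad(k_i\ge1,\ k_r\ge2),
$$
whose weight is $k_1+\cdots+k_r$. Terasoma attaches an integrand $f$ to every
sequence $(i_3,\dots,i_n)$ with $1\le i_k<k$.

\begin{theorem}\label{thm:intro}
For each of these integrands, $S(f)$ extends holomorphically to a neighbourhood
of $\alpha=0$. Its Taylor coefficients of degree $w$ are integer linear
combinations of multiple zeta values of weight $w$.
\end{theorem}

The precise statement is Theorem \ref{thm:main}. With rational in place of
integer combinations, it is \cite[Theorem 3.3]{T}.

The case $n=3$ shows the method. Expanding $(1-z)^b$ by the binomial series, we
get
\begin{align*}
\int_0^1az^{a-1}(1-z)^b\,dz
&=1+\sum_{m\ge1}\frac a{m+a}\cdot\frac{-b}m\prod_{0<i<m}\Bigl(1-\frac bi\Bigr)\\
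&=1-\sum_{j,r\ge1}\zeta(\underbrace{1,\dots,1}_{r-1},j+1)(-a)^j(-b)^r .
\end{align*}
This is the formula of Aomoto \cite{A2} and Drinfeld \cite{D} for
$\Gamma(1+a)\Gamma(1+b)/\Gamma(1+a+b)$. We shall see that the step from $n-1$
to $n$ points is the same computation with matrices.

Two approaches to such expansions are in the literature. Terasoma derives a
differential equation in $x_3$, related to that of Aomoto \cite{A1}. He compares
the regularized limits of a solution at $0$ and $1$ through the Drinfeld
associator, whose coefficients are given by Le and Murakami \cite{LM}. The
shortest account of this approach that we know is by Broedel, Schlotterer,
Stieberger and Terasoma \cite{BSST}; it quotes from \cite{T} that the matrices
of the equation are linear in the exponents. Kaderli \cite{K} computes these
matrices by a graphical algorithm. The other approach rests on Brown's theorem
on the periods of $\mathcal M_{0,n}$ \cite{B}. From it Brown and Dupont
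\cite[Theorem 5.13]{BD} obtain Laurent expansions for general logarithmic
integrands; for Theorem \ref{thm:intro} one must then still show that the poles
cancel. Integer coefficients, which are only a by-product here, appear in the
refinement of Brown's theory by Banks, Panzer and Pym \cite{BPP}.

We keep Terasoma's plan of an induction on $n$ through a differential equation
in $x_3$. The proof becomes simpler in three ways.
\begin{enumerate}
\item The equation $F'=(A/z+B/(1-z))F$ for the integrals over the slice $x_3=z$
follows from the fundamental theorem of calculus and a telescoping sum along a
path in a tree. This replaces the tower of braid matrices and the residue
computation in \cite[\S3.2 and \S4]{T}.
\item We recover the $n$-point integrals as $\int_0^1AF\,dz/z$, by Fubini's
theorem, instead of as a limit of $(n+1)$-point integrals. So there is no
regularized limit at $z=1$, no computation of spectra, and no limit in the
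exponents (compare \cite[\S5]{T}).
\item The series of $F$ at $z=0$, integrated term by term, produces the
convergent sums that define multiple zeta values. So neither the associator nor
the theorem of Le and Murakami is needed.
\end{enumerate}

No result from the references is assumed, but several ideas are borrowed. The
factorization in Lemma \ref{lem:product} and the rescaling in Lemma
\ref{lem:origin} come from \cite[Proposition 4.5 and Lemma 5.5]{T}. Our
integrands include those of \cite{MSS} and \cite{BSST}. The link between such
integrands and Lie brackets goes back to Schechtman and Varchenko \cite{SV}, and
the cutting of trees in Section \ref{sec:comb} resembles the contact term map
studied in \cite[\S6]{FMM}. Puhlf\"urst and Stieberger \cite{PS} expand
hypergeometric functions and solutions of Fuchsian systems without
regularization, using recurrences in the degree in the parameters.

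Section \ref{sec:prelim} contains the matrix form of the computation above.
Section \ref{sec:selberg} states the theorem and differentiates the integrals.
Section \ref{sec:comb} proves two identities for the integrands, and Section
\ref{sec:proof} carries out the induction.

\section{Preliminary}\label{sec:prelim}

\subsection{A generating series of multiple zeta values}

Let $L_w$ be the $\mathbf Z$-span of the multiple zeta values of weight $w$,
with $L_0=\mathbf Z$ and $L_1=0$. Splitting a product of two defining sums
according to the relative order of their indices gives
$L_wL_{w'}\subset L_{w+w'}$. Let $H$ be the set of power series in the
$\alpha_{pq}$ that converge near $0$ and whose coefficients of degree $w$ lie in
$L_w$ for all $w$. It is therefore a ring. We say that a function of positive
$\alpha_{pq}$ lies in $H$ if it agrees with an element of $H$ for small
$\alpha$. Let $\Lambda$ be the group of linear forms in the $\alpha_{pq}$ with
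integer coefficients.

\begin{proposition}\label{prop:series}
Let $\lambda\in\Lambda$, let $A,B$ be square matrices of the same size with
entries in $\Lambda$, and put $C=A-\lambda$. Define
\begin{equation}\label{eq:Z}
Z=1+\sum_{\substack{r\ge1\\ j,k_1,\dots,k_r\ge1}}
\zeta(k_1,\dots,k_{r-1},k_r+j)\,(-\lambda)^{j-1}A\,C^{k_r-1}B\cdots C^{k_1-1}B .
\end{equation}
\begin{enumerate}
\item The entries of $Z$ lie in $H$.
\item Let $\alpha$ be sufficiently small, with $\lambda>0$. Suppose that the
vector-valued series $F(z)=\sum_{m\ge0}v_mz^{m+\lambda}$ converges for $0<z<1$
and satisfies
\begin{equation}\label{eq:ode}
F'(z)=\Bigl(\frac Az+\frac B{1-z}\Bigr)F(z).
\end{equation}
Then $\int_0^1AF(z)\,dz/z=Zv_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Take $\alpha$ in a complex neighbourhood of $0$ on which $|\lambda|$ and the
operator norms of $A,B,C$ are at most $1/4$. Insert the definition of $\zeta$ in
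\eqref{eq:Z} and use $\sum_{k\ge1}(4m)^{-k}\le1/(3m)$. The sum is then majorized
by
$$
\sum_{r\ge1}\ \sum_{0<m_1<\cdots<m_r}\frac1{3m_r}\prod_{i=1}^r\frac1{3m_i}
=\sum_{m\ge1}\frac1{9m^2}\prod_{0<i<m}\Bigl(1+\frac1{3i}\Bigr),
$$
which is finite because the last product is $O(m^{1/3})$. Thus \eqref{eq:Z}
converges absolutely and uniformly. In each term, the zeta value multiplies a
matrix of homogeneous integer polynomials of degree $j+k_1+\cdots+k_r$, and this
is its weight.

(2) Comparing coefficients in \eqref{eq:ode} gives
$(m-C)v_m=B(v_0+\cdots+v_{m-1})$. For $m=0$ this says $Av_0=\lambda v_0$. For
$m\ge1$, iteration gives
$$
v_m=\sum_{r\ge1}\ \sum_{0<m_1<\cdots<m_r=m}
(m_r-C)^{-1}B\cdots(m_1-C)^{-1}B\,v_0 .
$$
Since $\|(m-C)^{-1}B\|\le1/(3m)$, we have $v_m=O(m^{-2/3})$. So we may integrate
term by term:
$$
\int_0^1AF(z)\frac{dz}z=v_0+\sum_{m\ge1}\frac{Av_m}{m+\lambda}.
$$
Substitute $(m+\lambda)^{-1}=\sum_{j\ge1}(-\lambda)^{j-1}m^{-j}$ and
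$(m_i-C)^{-1}=\sum_{k\ge1}C^{k-1}m_i^{-k}$. The majorant in (1) allows us to
rearrange the result into $Zv_0$.
\end{proof}

\section{Selberg integral}\label{sec:selberg}

\subsection{Combinatorial aspects}

We recall the integrands of \cite{T}. Write $[n]=\{1,\dots,n\}$. An ordered
graph $\Gamma=e_3\cdots e_n$ on $[n]$ is a sequence of edges. Put
$$
\theta_{(p,q)}=\alpha_{pq}\,d\log(x_p-x_q),\qquad
\eta_\Gamma=\theta_{e_n}\wedge\cdots\wedge\theta_{e_3}.
$$
For $i\in[n]$, the formal sum $\Gamma\wedge(n+1,i)$ of ordered graphs on $[n+1]$
has one term for each subset of the edges at $i$. To form this term, move the
end $i$ of the chosen edges to $n+1$, and then append $(n+1,i)$ as the last
edge. Extend this operation and $\eta$ linearly. Let $\emptyset$ be the graph on
$[2]$ without edges, and orient $D_n$ by $dx_n\wedge\cdots\wedge dx_3$.

\begin{theorem}\label{thm:main}
Let $i_k\in[k-1]$ for $3\le k\le n$, and let
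$\gamma=\emptyset\wedge(3,i_3)\wedge\cdots\wedge(n,i_n)$. The integral
$S_\gamma=\int_{D_n}\Phi_n\eta_\gamma$ converges and is holomorphic where all
$\operatorname{Re}\alpha_{pq}>0$. It continues holomorphically to a
neighbourhood of $\alpha=0$, and its Taylor series there lies in $H$.
\end{theorem}

The induction will run over a larger family of integrands. For distinct $p,q$
and disjoint sets $P,Q$, put
$$
y_{pq}=\frac{\alpha_{pq}}{x_p-x_q},\qquad
y_{P,Q}=\sum_{p\in P,\,q\in Q}y_{pq}=-y_{Q,P}.
$$

\begin{definition}
For nonempty $U\subset[n]$, define a finite set $T(U)$ of functions recursively.
If $U$ has one element, then $T(U)=\{1\}$. Otherwise $T(U)$ consists of the
brackets
$$
[g,h]=y_{P,Q}\,gh\qquad(U=P\sqcup Q,\ g\in T(P),\ h\in T(Q)).
$$
For $s=2,3$, let $\mathcal F_{n,s}$ be the set of products $f_1\cdots f_s$,
where $[n]=V_1\sqcup\cdots\sqcup V_s$, $i\in V_i$ and $f_i\in T(V_i)$.
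\end{definition}

An element of $T(U)$ involves the $x_p$ only through differences within $U$.
Multiplied out, it is a sum of monomials $y_\Gamma=\prod_{(p,q)\in\Gamma}y_{pq}$,
where each $\Gamma$ is a tree with vertex set $U$ and oriented edges. Indeed, a
bracket joins a tree on $P$ to a tree on $Q$ by one edge.

\begin{lemma}\label{lem:product}
For $\gamma$ as in Theorem \ref{thm:main}, we have
$\eta_\gamma=f\,dx_n\wedge\cdots\wedge dx_3$ with $f\in\mathcal F_{n,2}$.
\end{lemma}

\begin{proof}
For $2\le k\le n$, let $G_k$ be the graph on $[n]$ with the edges $(j,i_j)$,
$j>k$. Each of its components contains exactly one element of $[k]$. For
$k\ge3$, let $P_k$ and $Q_k$ be the components of $k$ and $i_k$ in $G_k$. The
graph $G_n$ has no edges, and $G_{k-1}$ arises from $G_k$ by joining $P_k$ to
$Q_k$. Hence $f=\prod_{k=3}^ny_{P_k,Q_k}$ lies in $\mathcal F_{n,2}$.

By induction on $n$, $\gamma$ is the sum of all $e_3\cdots e_n$ in which each
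$e_k$ joins $P_k$ to $Q_k$. Indeed, passing to $n+1$ adds the vertex $n+1$ to
exactly those $P_k,Q_k$ that contain $i=i_{n+1}$, so each end $i$ of an edge may
be kept or moved to $n+1$. The new pair $P_{n+1}=\{n+1\}$, $Q_{n+1}=\{i\}$
supplies the last edge. Consequently
$$
\eta_\gamma=\sigma_n\wedge\cdots\wedge\sigma_3,\qquad
\sigma_k=\sum_{p\in P_k,\,q\in Q_k}y_{pq}\,d(x_p-x_q).
$$
Put $u_k=x_k-x_{i_k}$. Modulo $du_{k+1},\dots,du_n$, the form $dx_p$ depends
only on the component of $p$ in $G_k$, so $\sigma_k\equiv y_{P_k,Q_k}\,du_k$.
Therefore
$\eta_\gamma=f\,du_n\wedge\cdots\wedge du_3=f\,dx_n\wedge\cdots\wedge dx_3$.
\end{proof}

\subsection{Convergence and differentiation}

\begin{lemma}\label{lem:conv}
Let $\Gamma$ be a forest on $[n]$ in which $1$ and $2$ lie in different
components. Then $S(y_\Gamma)$ converges absolutely and is holomorphic where all
$\operatorname{Re}\alpha_{pq}>0$. Hence the same holds for $S(f)$ with
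$f\in\mathcal F_{n,2}$.
\end{lemma}

\begin{proof}
If $\alpha$ is bounded and all $\operatorname{Re}\alpha_{pq}\ge\epsilon>0$, then
$|\Phi_ny_\Gamma|$ is at most a constant times
$\prod_{(p,q)\in\Gamma}|x_p-x_q|^{\epsilon-1}$. By the hypothesis on $\Gamma$,
these differences $x_p-x_q$ are part of an affine coordinate system on
$\mathbf R^{n-2}$. So the bound is integrable on the bounded set $D_n$.
\end{proof}

From now on the $\alpha_{pq}$ are positive. Let $n\ge3$ and
$f=f_1f_2f_3\in\mathcal F_{n,3}$, with blocks $V_1,V_2,V_3$. For $0<z<1$ put
$$
F_f(z)=\int_{D_n\cap\{x_3=z\}}\Phi_nf\,dx_4\cdots dx_n .
$$
Joining the third block to one of the others gives two elements of
$\mathcal F_{n,2}$:
$$
f^{(1)}=[f_3,f_1]\,f_2,\qquad f^{(2)}=f_1\,[f_3,f_2].
$$

\begin{proposition}\label{prop:ftc}
We have
\begin{gather}
F_f(z)=\int_{D_n\cap\{x_3<z\}}\Phi_n\,(f^{(1)}+f^{(2)})\,dx_3\cdots dx_n,
\label{eq:ftc}\\
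S(f^{(1)})+S(f^{(2)})=0.\label{eq:sum}
\end{gather}
\end{proposition}

\begin{proof}
The vector field $\partial=\sum_{q\in V_3}\partial/\partial x_q$ translates the
third block and fixes the others. Hence $\partial f=0$ and
$$
\partial(\Phi_nf)=\Phi_n\,(y_{V_3,V_1}+y_{V_3,V_2})f=\Phi_n\,(f^{(1)}+f^{(2)}),
$$
which is integrable on $D_n$ by Lemma \ref{lem:conv}. Replace the coordinate
$x_q$ by $x_q-x_3$ for each $q\in V_3\setminus\{3\}$. This change has Jacobian
$1$ and turns $\partial$ into $\partial/\partial x_3$.

Let $0<z\le1$, and integrate over the convex set $D_n\cap\{x_3<z\}$, first along
the segments parallel to $\partial$. On each segment $f$ is constant and
$\Phi_n$ is continuous up to the ends. The lower end lies on the boundary of
$D_n$, where $\Phi_n=0$. The upper end lies either on that boundary or in the
slice $D_n\cap\{x_3=z\}$, and each point of the slice is the upper end of one
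segment. This gives \eqref{eq:ftc}. For $z=1$ the slice is empty, and we get
\eqref{eq:sum}.
\end{proof}

\section{Combinatorial Preliminaries}\label{sec:comb}

Fix distinct elements $a,b$ of $U\subset[n]$. Call $(g,h)$ a \emph{separating
pair} if $g\in T(P)$ and $h\in T(Q)$, where $U=P\sqcup Q$, $a\in P$ and
$b\in Q$.

\begin{proposition}\label{prop:comb}
Let $f\in T(U)$.
\begin{enumerate}
\item $f$ is a linear combination, with coefficients in $\mathbf Z$, of the
brackets $[g,h]$ of separating pairs.
\item $(x_a-x_b)f$ is a linear combination, with coefficients in $\Lambda$, of
the products $gh$ of separating pairs.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $f=[f',f'']$ with $f'\in T(U')$ and $f''\in T(U'')$. Exchanging the two
parts changes only the sign.

(1) We use induction on $|U|$. If $a$ and $b$ lie in different parts, there is
nothing to prove. Otherwise we may suppose $a,b\in U'$. By induction and
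linearity, we may also suppose $f'=[g,h]$ for a separating pair on
$U'=P\sqcup Q$. Multiplying the identity
$$
y_{P,Q}\,(y_{P,U''}+y_{Q,U''})
=y_{P,U''}\,(y_{P,Q}-y_{Q,U''})+y_{Q,U''}\,(y_{P,Q}+y_{P,U''})
$$
by $ghf''$ gives the Jacobi identity $f=[[g,f''],h]+[g,[h,f'']]$. Both terms are
brackets of separating pairs.

(2) Multiply $f$ out into monomials $y_\Gamma$. For a partition $U=P\sqcup Q$
into nonempty sets, define $f_{P|Q}$ as follows. Keep the monomials whose tree
has exactly one edge between $P$ and $Q$. Multiply each of them by $x_p-x_q$,
where $p\in P$ and $q\in Q$ are the ends of that edge, and add the results.

For a fixed tree $\Gamma$, the partitions with $a\in P$, $b\in Q$ and exactly
one crossing edge are those obtained by deleting one edge of the path from $a$
to $b$. The differences $x_p-x_q$ along this path add up to $x_a-x_b$. Hence
$$
(x_a-x_b)f=\sum_{\substack{U=P\sqcup Q\\ a\in P,\ b\in Q}}f_{P|Q}.
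$$
It remains to show that, for every partition, $f_{P|Q}=\ell gh$ with
$\ell\in\Lambda$, $g\in T(P)$ and $h\in T(Q)$. We use induction on $|U|$. Each
tree of $f$ consists of a tree of $f'$, a tree of $f''$ and a connecting edge.
Call a set \emph{split} if it meets both $P$ and $Q$. A tree on a split set has
at least one crossing edge.
\begin{itemize}
\item If neither $U'$ nor $U''$ is split, then $\{U',U''\}=\{P,Q\}$ and
$f_{P|Q}=\pm\bigl(\sum_{p\in P,\,q\in Q}\alpha_{pq}\bigr)f'f''$.
\item If both are split, then $f_{P|Q}=0$.
\item If exactly one is split, we may suppose that it is $U'$ and, since
$f_{Q|P}=-f_{P|Q}$, that $U''\subset Q$. Then $U'=P\sqcup Q'$ with
$Q'=Q\cap U'$. The single crossing edge must lie in the tree of $f'$, so the
connecting edge must join $Q'$ to $U''$. By induction $f'_{P|Q'}=\ell gh'$ with
$g\in T(P)$ and $h'\in T(Q')$. Therefore
$f_{P|Q}=f'_{P|Q'}\,y_{Q',U''}f''=\ell g\,[h',f'']$.\qedhere
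\end{itemize}
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\subsection{Expansion at $x_3=0$}

Let $n\ge3$, and let $\lambda$ be the sum of the $\alpha_{pq}$ with $p<q$ and
$p,q\ne2$.

\begin{lemma}\label{lem:origin}
For $f\in\mathcal F_{n,3}$, the function $z^{-\lambda}F_f(z)$ extends
holomorphically to $|z|<1$. Its value at $0$ is either $0$ or, after the indices
$3,\dots,n$ are renamed $2,\dots,n-1$, an integral $S(g)$ with
$g\in\mathcal F_{n-1,2}$.
\end{lemma}

\begin{proof}
Substitute $x_p=z\xi_p$ for $p\ne2$. The slice becomes
$0=\xi_1<\xi_n<\cdots<\xi_4<\xi_3=1$, a copy of $D_{n-1}$, and
$$
\Phi_n=z^\lambda\prod_{\substack{p<q\\ p,q\ne2}}|\xi_p-\xi_q|^{\alpha_{pq}}
\prod_{q\ge3}(1-z\xi_q)^{\alpha_{2q}} .
$$
Each monomial of $f$ has $n-3$ factors. Distribute the Jacobian $z^{n-3}$ among
them:
$$
zy_{pq}=\frac{\alpha_{pq}}{\xi_p-\xi_q}\quad(p,q\ne2),\qquad
zy_{2q}=\frac{\alpha_{2q}\,z}{1-z\xi_q}.
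$$
The factors involving the index $2$ are holomorphic in $|z|<1$ and bounded on
each smaller disc, uniformly in $\xi$. Apart from $z^\lambda$, the other factors
do not depend on $z$. Their product is integrable by Lemma \ref{lem:conv},
because the edges not at $2$ form a forest that does not connect $1$ to $3$.
This proves holomorphy.

If $V_2\ne\{2\}$, then every monomial has an edge at $2$, and the value at $z=0$
is $0$. If $V_2=\{2\}$, the value is the Selberg integral of $f_1f_3$ in the
$n-1$ points $\xi_p$.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show by induction on $n$ that $S(g)\in H$ for all $g\in\mathcal F_{n,2}$.
For $n=2$ the only such integral is $S(1)=1$.

Let $n\ge3$, and let $F$ be the column vector $(F_f)_{f\in\mathcal F_{n,3}}$. By
Lemma \ref{lem:origin}, $F(z)=\sum_{m\ge0}v_mz^{m+\lambda}$ for $0<z<1$, and by
induction the entries of $v_0$ lie in $H$.

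Apply Proposition \ref{prop:comb}(2) to $[f_3,f_i]$ with $(a,b)=(3,i)$, for
$i=1,2$. This gives matrices $A,B$ with entries in $\Lambda$ such that, for all
$f\in\mathcal F_{n,3}$,
\begin{equation}\label{eq:AB}
f^{(1)}=\frac1{x_3}\sum_{g\in\mathcal F_{n,3}}A_{fg}\,g,\qquad
f^{(2)}=\frac1{1-x_3}\sum_{g\in\mathcal F_{n,3}}B_{fg}\,g .
\end{equation}
(They are not unique, and any choice will do.) By Fubini's theorem,
\eqref{eq:ftc} becomes
$$
F(z)=\int_0^z\Bigl(\frac At+\frac B{1-t}\Bigr)F(t)\,dt ,
$$
so $F$ satisfies \eqref{eq:ode}. Fubini's theorem and Proposition
\ref{prop:series}(2) now give, for small positive $\alpha$,
\begin{equation}\label{eq:recursion}
\bigl(S(f^{(1)})\bigr)_{f\in\mathcal F_{n,3}}=\int_0^1AF(z)\frac{dz}z=Zv_0 .
\end{equation}
The entries of $Z$ and $v_0$ lie in the ring $H$, so every $S(f^{(1)})$ lies in
$H$. By \eqref{eq:sum}, so does every $S(f^{(2)})$.

In any $g\in\mathcal F_{n,2}$, the index $3$ shares a block with $i=1$ or with
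$i=2$. Proposition \ref{prop:comb}(1), applied to that block with $(a,b)=(3,i)$,
writes $g$ as an integer combination of the $f^{(i)}$. Hence $S(g)\in H$, and
the induction is complete.

By Lemma \ref{lem:product}, $S_\gamma$ is one of these integrals. By Lemma
\ref{lem:conv}, it is holomorphic where all $\operatorname{Re}\alpha_{pq}>0$. It
agrees with a series in $H$ for small positive $\alpha$, so by the identity
theorem that series continues it to a neighbourhood of $0$.
\end{proof}

\begin{example}
For $n=3$ we have $A=\lambda=\alpha_{13}$, $B=-\alpha_{23}$ and $v_0=1$, and
\eqref{eq:recursion} is the formula in the introduction. For $n=4$, the elements
of $\mathcal F_{4,3}$ are $y_{41},y_{42},y_{43}$ up to sign. In this order,
\begin{gather*}
A=\begin{pmatrix}
\alpha_{13}+\alpha_{34}&0&-\alpha_{14}\\
0&\alpha_{13}&0\\
-\alpha_{34}&0&\alpha_{13}+\alpha_{14}
\end{pmatrix},\qquad
v_0=\frac{\Gamma(1+\alpha_{14})\Gamma(1+\alpha_{34})}
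{\Gamma(1+\alpha_{14}+\alpha_{34})}
\begin{pmatrix}1\\0\\-1\end{pmatrix},\\
B=-\begin{pmatrix}
\alpha_{23}&0&0\\
0&\alpha_{23}+\alpha_{34}&-\alpha_{24}\\
0&-\alpha_{34}&\alpha_{23}+\alpha_{24}
\end{pmatrix}.
\end{gather*}
\end{example}

\end{document}
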